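\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\meet}{\wedge}
\newcommand{\join}{\vee}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tp}{\mathrm{tp}}
\newcommand{\fraisse}{Fra\"\i ss\'e}

\title{An elementary proof of the classification of homogeneous finite-dimensional permutation structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Braunfeld and Simon classified the homogeneous structures that consist of finitely many linear orders, using Simon's theory of linear orders in $\omega$-categorical structures. We give a short, self-contained proof of their theorem, the primitive case included. The proof works directly with automorphisms and finite configurations, and needs no ranks, thorn-independence or NIP.
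\end{abstract}

\section{Introduction}

A \emph{finite-dimensional permutation structure} is a nonempty countable set with $n\geq 1$ linear orders. It is \emph{homogeneous} when each isomorphism between finite substructures is induced by an automorphism. (See \cite{Mac} for a survey of homogeneous structures, and \cite[\S 7.1]{Hodges} for \fraisse\ limits.) Cameron \cite{Cameron} found all the homogeneous examples with $n=2$ and asked about larger $n$. Braunfeld constructed a catalog of examples \cite{Lattice,3dim,Ramsey} and showed that it is complete for $n=3$ \cite{3dim}. Simon \cite{rank1} settled the primitive case for all $n$, and Braunfeld and Simon then proved the general result. Its terms are defined in \S\ref{sec:catalog}.

\begin{theorem}[Braunfeld--Simon \cite{BS}]\label{thm:main}
Up to interdefinability, the homogeneous finite-dimensional permutation structures are exactly the structures obtained as follows. Take the generic $\Lambda$-ultrametric space, for a finite distributive lattice $\Lambda$, and expand it by generic subquotient orders so that each meet-irreducible of $\Lambda$ occurs as a bottom relation.
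\end{theorem}

The proof in \cite{BS}, which is the only one we know of, rests on several results of \cite{rank1}. These include the finiteness of rank in binary structures, the theory of intertwined orders, the description of closed definable sets in products of minimal orders, and a theorem on functions of thorn-independent pairs in NIP structures. Here we prove Theorem \ref{thm:main} without any of them. The only outside result that we use is the characterization of a \fraisse\ limit by its one-point extension property.

Three arguments take the place of that theory. First, by shifting a chain of four points, we show that the orbits of a point stabilizer are unbounded unless a convex equivalence relation bounds them (Lemma \ref{lem:cofinal}). Second, unboundedness lets us find a point that is close to one given point in some of the orders and close to another in the rest. This proves that distinct orders are independent (Proposition \ref{prop:independence}). Third, we choose as our language the subquotient orders that cannot be extended, and a single lemma on such orders (Lemma \ref{lem:maximal}) shows that this language has the required form.

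Much of the outline comes from \cite{BS}. We take from that paper the use of the transitivity of $2$-types, the idea of showing that a point defines no unexpected cuts, the argument that equivalence relations commute, and the plan of realizing a one-point extension one meet-irreducible at a time. The independence statement is a form of the results of \cite[\S 3]{rank1}, and the configuration behind our proof of it is a variant of Braunfeld's majority diagram \cite[Proposition 5.1]{Lattice}.

We recall the catalog in \S\ref{sec:catalog}, where we also prove the easy half of the theorem. Section \ref{sec:orders} treats the orders and \S\ref{sec:lattice} the equivalence relations. The proof is completed in \S\ref{sec:classification}.

\medskip
A relation is \emph{invariant} if all automorphisms preserve it. In a homogeneous structure with a finite relational language, this is the same as being $\emptyset$-definable, with or without quantifiers. Orders are strict, and binary relations are treated as sets of pairs. We write $(x,z)\in R\circ S$ if $xRySz$ for some $y$.

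\section{The catalog}\label{sec:catalog}

The material in this section is due to Braunfeld \cite{Lattice,3dim,Ramsey}.

\begin{definition}
Let $E\leq F$ be equivalence relations on a set. A \emph{subquotient order from $E$ to $F$} is a transitive relation $<$ such that $F$ is the disjoint union of $E$, $<$ and the reverse relation $>$. Equivalently, it linearly orders the $E$-classes inside each $F$-class. Its \emph{bottom} is $E$ and its \emph{top} is $F$.

For $H\leq F$, the \emph{restriction} of $<$ to $H$ is ${<}\cap H$, a subquotient order from $E\meet H$ to $H$. An equivalence relation $K$ is \emph{$<$-convex} if $x<y<z$ and $xKz$ imply $xKy$.
\end{definition}

Let $\Lambda$ be a finite lattice with least element $\zero$ and greatest element $\one$. An element $E$ is \emph{meet-irreducible} if it has exactly one upper cover, which we denote by $E^+$. Every element is the meet of the meet-irreducibles above it, $\one$ being the empty meet.

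\begin{definition}
A \emph{$\Lambda$-ultrametric space} is a set with a symmetric $\Lambda$-valued function $d$ such that $d(x,y)=\zero$ iff $x=y$, and $d(x,z)\leq d(x,y)\join d(y,z)$. We view it as a relational structure, in which $E\in\Lambda$ names the equivalence relation $d(x,y)\leq E$.
\end{definition}

\begin{definition}\label{def:generic}
Let $\Lambda$ be distributive. The \fraisse\ limit of the finite $\Lambda$-ultrametric spaces is called \emph{generic}. Now fix a finite list of pairs $E_i<F_i$ in $\Lambda$, with each $E_i$ meet-irreducible and with repetitions allowed. Let $\mathcal A$ be the class of finite $\Lambda$-ultrametric spaces carrying a subquotient order from $E_i$ to $F_i$ for each $i$. An expansion of the generic space is an expansion by \emph{generic subquotient orders} if it is the \fraisse\ limit of such a class $\mathcal A$.
\end{definition}

These limits always exist \cite[\S 2 and Appendix A]{3dim}, although neither direction of our proof uses this fact. The next proposition is the easy direction. Its proof follows \cite[\S 3]{Ramsey}.

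\begin{proposition}\label{prop:converse}
Suppose that every meet-irreducible occurs among the $E_i$. Then the limit of $\mathcal A$ is quantifier-free interdefinable with a homogeneous finite-dimensional permutation structure.
\end{proposition}

\begin{proof}
Suppose $H$ covers $H'$ in $\Lambda$, and let $E$ be maximal subject to $E\geq H'$ and $E\not\geq H$. Everything strictly above $E$ is above $H$. So $E$ is meet-irreducible, $E^+\geq H$, and $E\meet H=H'$. One of the given orders has bottom $E$, and it restricts to an order from $H'$ to $H$. The union of an order from $H''$ to $H'$ with an order from $H'$ to $H$ is an order from $H''$ to $H$. Hence there is an invariant subquotient order from $E$ to $F$ whenever $E\leq F$ (the empty one if $E=F$).

Given an invariant subquotient order $<$ from $E$ to $F$, choose invariant orders $<'$ from $\zero$ to $E$ and $<''$ from $F$ to $\one$. Then $<$ is the intersection of the two linear orders
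\[
{<'}\cup{<}\cup{<''}\qquad\text{and}\qquad {>'}\cup{<}\cup{>''}.
\]
Also, each $F\in\Lambda$ is the union of equality, an order from $\zero$ to $F$, and its reverse. So the finitely many invariant linear orders define all the given relations without quantifiers, and conversely. The two languages have the same partial isomorphisms, so homogeneity is preserved.
\end{proof}

\section{Linear orders in homogeneous permutation structures}\label{sec:orders}

\begin{notation}
For the rest of the paper, $\Gamma$ is a homogeneous finite-dimensional permutation structure. We call its $n$ orders \emph{basic}. Let $G$ be its automorphism group, $G_x$ the stabilizer of $x$, and $\Lambda$ the lattice of invariant equivalence relations.

A \emph{type} is an orbit of $G$ on $\Gamma^2$, and $\tp(x,y)$ is the type containing $(x,y)$. For a type $p$, we write $p^{-1}$ for its converse and $p(x)$ for $\{y:(x,y)\in p\}$. A \emph{$p$-chain} is a sequence whose consecutive pairs lie in $p$. Let $d(x,y)$ be the least member of $\Lambda$ relating $x$ and $y$. This is a $\Lambda$-ultrametric, and we write $d(p)$ for its value on $p$.
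\end{notation}

By homogeneity, $G$ is transitive, there are finitely many types, and $\Lambda$ is finite. The sets $p(x)$ are the orbits of $G_x$. Two finite tuples are conjugate under $G$ as soon as their corresponding pairs have the same types.

Each type other than equality is an intersection of basic orders and their reverses. So \emph{every type is a transitive relation}. It follows that finite $p$-chains of the same length are conjugate, and that
\begin{equation}\label{eq:powers}
\tp(x,g^kx)=\tp(x,gx)\qquad\text{for all }x\in\Gamma,\ g\in G,\ k\geq1.
\end{equation}

\begin{lemma}\label{lem:distance}
If $y_0,y_1,\dots$ is an infinite $q$-chain and $x\in\Gamma$, then $d(x,y_i)=d(x,y_0)\join d(q)$ for all large $i$. Consequently, every member of $\Lambda$ has the form $d(p)$.
\end{lemma}

\begin{proof}
Let $E\in\Lambda$. If $q\subseteq E$, then $xEy_i$ iff $xEy_0$. Otherwise the $y_i$ lie in distinct $E$-classes, and $xEy_i$ for at most one $i$. As $\Lambda$ is finite, the first claim follows. So the values of $d$ are closed under joins, and each $H\in\Lambda$ is the join of the $d(q)$ with $q\subseteq H$.
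\end{proof}

\subsection{Unboundedness}

\begin{definition}
A \emph{layer} is an invariant subquotient order $<$ from $E$ to $F$, where $E<F$ in $\Lambda$, such that no $K\in\Lambda$ with $E<K<F$ is $<$-convex. An \emph{interval} of a layer is a set $\{x:a<x<b\}$ with $a<b$.
\end{definition}

The reverse of a layer is a layer. As $G$ is transitive, a layer has no maximal or minimal points. Intervals are nonempty, because a pair of type $p$ is conjugate to the two ends of a three-term $p$-chain.

The next lemma is the heart of the proof. It corresponds to the lemma on definable cuts in \cite[\S 4.1]{BS}, which is proved there using topological rank.

\begin{lemma}\label{lem:cofinal}
Let $<$ be a layer from $E$ to $F$, and let $p\subseteq{<}$ be a type. Then $p(x)$ is cofinal in $x/F$, and $p^{-1}(x)$ is coinitial in $x/F$.
\end{lemma}

\begin{proof}
Call a set $D$ \emph{bounded} if $a<D<b$ for some points $a,b$. Let $J(x)$ be the union of the bounded $G_x$-orbits in $x/F$. This is a finite union, so $J(x)$ is the largest bounded $G_x$-invariant subset of $x/F$. In particular, it is convex and contains $x/E$. Also $gJ(x)=J(gx)$ for $g\in G$.

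Say that $F$-related points $y,z$ are \emph{far apart} if $y\notin J(z)$ and $z\notin J(y)$. If $a<J(x)<b$ and $ga=b$, then $J(x)<J(gx)$, so $x$ and $gx$ are far apart. By transitivity of $G$, every point is far from some point above it and from some point below it.

\smallskip
\emph{Claim 1. No two points of $J(x)$ are far apart.}

Suppose $y_1<y_2$ are such points, and let $q=\tp(y_1,y_2)$. The orbits $q(y_1)$ and $q^{-1}(y_2)$ are unbounded, and hence so are their conjugates $q(y_2)$ and $q^{-1}(y_1)$. We can therefore extend the pair to a $q$-chain $y_0,y_1,y_2,y_3$ with
\[
y_0<J(x)<y_3.
\]
Take $g\in G$ sending $(y_0,y_1,y_2)$ to $(y_1,y_2,y_3)$. Then $J(gx)$ meets $J(x)$, since both contain $y_2$. But $J(g^3x)$ lies above $g^3y_0=y_3$, so it misses $J(x)$. Thus $\tp(x,gx)\neq\tp(x,g^3x)$, contradicting \eqref{eq:powers}.

\smallskip
\emph{Claim 2. If $y\in J(x)$, then $x\in J(y)$.}

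Otherwise the $G_y$-orbit of $x$ is unbounded, say above. Choose $z>y$ far from $y$, and choose $x'>z$ in that orbit. The convex set $J(x')$ contains $y$ and $x'$, so it contains $z$. This contradicts Claim 1.

\smallskip
By the two claims, the sets $J(x)$ are the classes of an invariant equivalence relation $K$. It is convex and $E\leq K<F$, so $K=E$. Hence $p(x)$ is unbounded. As it lies above $x$, it is cofinal. The statement about $p^{-1}(x)$ is symmetric.
\end{proof}

\begin{corollary}\label{cor:restriction}
If $<$ is a layer with top $F$, and $H\leq F$ in $\Lambda$, then ${<}\cap H$ is either empty or a layer.
\end{corollary}

\begin{proof}
Let $E$ be the bottom of $<$. Any $K\in\Lambda$ with $E\meet H<K\leq H$ contains a type inside $<$. So each $K$-class is cofinal and coinitial in its $F$-class. If it is convex in its $H$-class, it is the whole $H$-class.
\end{proof}

\begin{corollary}\label{cor:cofinal}
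Let $F\in\Lambda$, let $p\subseteq F$ be a type, and let $A\subseteq x/F$ be finite. Then there is $y\in p(x)$ such that $A<y$ for every layer $<$ that has top $F$ and contains $p$.
\end{corollary}

\begin{proof}
Start at any point of $p(x)$ and continue along a $p$-chain, using Lemma \ref{lem:cofinal} to pass $A$ in one of these layers at each step. Every step moves upward in all of them, and the chain stays in $p(x)$.
\end{proof}

\begin{definition}
Let $\zero<F\in\Lambda$. A type $p\subseteq F$ is \emph{$F$-full} if, for each layer with top $F$, it is contained in that layer or in its reverse. A \emph{$p$-upper bound} of a set $A$ is a point of $\bigcap_{a\in A}p(a)$, and a \emph{$p$-lower bound} is a $p^{-1}$-upper bound.
\end{definition}

\begin{corollary}\label{cor:full}
Let $\zero<F\in\Lambda$.
\begin{enumerate}
\item An $F$-full type is the intersection of the layers with top $F$ that contain it.
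\item If $p$ is $F$-full, every finite subset of an $F$-class has a $p$-upper bound and a $p$-lower bound in that class.
\item A type $p$ is $F$-full iff $d(p)=F$.
\end{enumerate}
\end{corollary}

\begin{proof}
Every basic order $\prec$ contains a layer with top $F$. Indeed, take $E<F$ in $\Lambda$ maximal subject to being convex for ${\prec}\cap F$; equality is one candidate. Then $({\prec}\cap F)\setminus E$ is a layer. So the intersection in (1) is contained in $\prec$ or in $\succ$ for each basic order, and it is therefore a single type.

Part (2) follows from (1) and Corollary \ref{cor:cofinal}, applied to $p$ and to $p^{-1}$. If $p$ is $F$-full, then any two $F$-related points have a common $p$-upper bound, so $d(p)=F$. Conversely, if $d(p)=F$, then $p$ is not contained in the bottom of any layer with top $F$, so it is $F$-full.
\end{proof}

\subsection{Independence}

\begin{notation}\label{not:layers}
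In this subsection, fix $F>\zero$ in $\Lambda$ and an $F$-class $X$. Let $<_1,\dots,<_m$ list the layers with top $F$, one from each pair of mutual reverses. We are free to reverse any of them. Their intervals are taken inside $X$, and \emph{full} means $F$-full. Two full types \emph{agree at $j$} if both lie in $<_j$ or both lie in $>_j$.
\end{notation}

Full types exist, by Lemma \ref{lem:distance} and Corollary \ref{cor:full}(3).

\begin{lemma}\label{lem:small}
Let $U$ be an intersection of finitely many intervals of the layers $<_j$. If $x\in U$ and $p$ is full, then $U$ contains an infinite $p$-chain starting at $x$.
\end{lemma}

\begin{proof}
It suffices to find one point of $U\cap p(x)$, and then repeat. Let $I$ be one of the intervals, and write $I=\{u:a<u<b\}$ with $p\subseteq{<}$. Pick $u\in p(x)$. By Lemma \ref{lem:cofinal}, there is $g\in G_x$ with $u<gb$. Then $u_I=g^{-1}u$ lies in $I\cap p(x)$.

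Let $v$ be a $p$-lower bound of all the $u_I$, and let $v'\in p^{-1}(v)$. Both $v'$ and $x$ are $p$-lower bounds of the $u_I$, so some automorphism fixes each $u_I$ and sends $v'$ to $x$. The image of $v$ belongs to $p(x)$, and it lies between $x$ and each $u_I$ in every $<_j$. So it belongs to $U$.
\end{proof}

\begin{lemma}\label{lem:mix}
Let $p,q$ be full, and let $x_0,x_1,x_2,x_3$ be a $q$-chain in $X$. Then there is a point $w$ that is $<_j$-between $x_0$ and $x_1$ whenever $p$ and $q$ agree at $j$, and $<_j$-between $x_2$ and $x_3$ for all other $j$.
\end{lemma}

\begin{proof}
All four-term $q$-chains are conjugate, so we need only construct one that has such a point. Start with any $(x_1,x_2)\in q$ in $X$, and let $w$ be a $p$-lower bound of $\{x_1,x_2\}$. Then let $x_0$ be a $q$-lower bound and $x_3$ a $q$-upper bound of $\{x_1,x_2,w\}$.
\end{proof}

\begin{lemma}\label{lem:signs}
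Let $q$ be full. For each $S\subseteq\{1,\dots,m\}$, some full type agrees with $q$ exactly on $S$.
\end{lemma}

\begin{proof}
Assume $q\subseteq{<_j}$ for all $j$. Let $\mathcal B$ be the family of sets $S$ for which the claim holds. It contains $\{1,\dots,m\}$.

Let $S,T\in\mathcal B$, and take a $q$-chain $x_0,\dots,x_4$ in $X$. Applying Lemma \ref{lem:mix} to its first four and its last four terms gives $w,w'$ with
\[
\begin{array}{ll}
x_0<_j w<_j x_1\ \text{ for } j\in S,\qquad & x_2<_j w<_j x_3\ \text{ for } j\notin S,\\[2pt]
x_1<_j w'<_j x_2\ \text{ for } j\in T,\qquad & x_3<_j w'<_j x_4\ \text{ for } j\notin T.
\end{array}
\]
Then $w'<_jw$ for $j\in T\setminus S$, and $w<_jw'$ for all other $j$. So $T\setminus S\in\mathcal B$, and $\mathcal B$ is a Boolean algebra of sets.

It remains to show that $\mathcal B$ separates any two indices $j\neq k$. As ${<_j}\neq{<_k}$, after possibly exchanging $j$ and $k$ we have $x,y\in X$ with $x<_jy$ and $x\not<_ky$. By Lemma \ref{lem:small}, there is an infinite $q$-chain that starts at $x$ and stays $<_j$-below $y$. By Lemma \ref{lem:distance}, some later term $x'$ has $d(x',y)=F$, so $\tp(x',y)$ is full. We have $x'<_jy$, whereas $x'\not<_ky$ because $x<_kx'$.
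\end{proof}

\begin{proposition}\label{prop:independence}
If $I_j$ is an interval of $<_j$ for each $j$, then $I_1\cap\dots\cap I_m\neq\emptyset$.
\end{proposition}

\begin{proof}
Suppose inductively that $U=I_1\cap\dots\cap I_{k-1}$ contains a point $x$. By Lemmas \ref{lem:small} and \ref{lem:distance}, there is $y\in I_k$ such that $q=\tp(x,y)$ is full. By Lemma \ref{lem:small} again, there is a $q$-chain $x',x,y,y'$ with $x'\in U$ and $y'\in I_k$. Lemma \ref{lem:signs} gives a full type $p$ that disagrees with $q$ exactly at $k$. The point $w$ of Lemma \ref{lem:mix} then lies in $U\cap I_k$.
\end{proof}

\begin{remark}
If $\Gamma$ is infinite and primitive, its basic orders are layers with top $\one$. So Proposition \ref{prop:independence} already gives the one-point extension property for these orders, once repetitions and reversals are discarded. This is Simon's theorem on the primitive case \cite{rank1}.
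\end{remark}

For the imprimitive case, we need to find the point inside a prescribed smaller class.

\begin{lemma}\label{lem:dense}
Let $H\leq F$ in $\Lambda$, let $C\subseteq X$ be an $H$-class, and let $S=\{j:{<_j}\cap H\neq\emptyset\}$. If $I_j$ is an interval of $<_j$ for each $j\in S$, then $C$ meets $\bigcap_{j\in S}I_j$.
\end{lemma}

\begin{proof}
Take a type $q$ with $d(q)=H$. For $j\in S$, it is not contained in the bottom of $<_j$, so we may assume $q\subseteq{<_j}$. By Corollary \ref{cor:cofinal} applied to $q^{-1}$, there is $x\in C$ with $x<_jI_j$ for all $j\in S$. Two applications of Proposition \ref{prop:independence} give $y,z\in\bigcap_{j\in S}I_j$ with $x<_jy<_jz$ for all $j\leq m$. Thus $x,y,z$ is a chain for the full type $p=\bigcap_{j\leq m}{<_j}$.

Now choose $w\in q(x)$ with $y<_jw$ for all $j\in S$, and let $z'$ be a $p$-upper bound of $\{y,w\}$. Some $g\in G$ sends the $p$-chain $x,y,z'$ to $x,y,z$. Then $gw\in q(x)\subseteq C$, and $y<_jgw<_jz$ for all $j\in S$.
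\end{proof}

\begin{corollary}\label{cor:unique}
Two layers with the same top are equal if they have the same nonempty restriction to some $H\in\Lambda$ below that top.
\end{corollary}

\begin{proof}
They are not reverses of each other, so if they are distinct we may take them to be $<_1$ and $<_2$. Choose intervals $I_1<_1I_1'$ of the first and $I_2'<_2I_2$ of the second. Lemma \ref{lem:dense} gives $H$-related points $x\in I_1\cap I_2$ and $y\in I_1'\cap I_2'$. The two layers disagree on $(x,y)$.
\end{proof}

In the last statement of this section, the layers may have different tops.

\begin{corollary}\label{cor:approx}
Let $H\in\Lambda$ and let $C$ be an $H$-class. Take finitely many layers whose tops contain $H$, and whose restrictions to $H$ are nonempty and distinct up to reversal. For each, choose an interval in the class of its top that contains $C$. Then some point of $C$ lies in all these intervals.
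\end{corollary}

\begin{proof}
Each interval contains two subintervals, one below the other, and both meet $C$ by Lemma \ref{lem:dense}. So each interval contains an interval in $C$ of the corresponding restriction. The restrictions are layers with top $H$ by Corollary \ref{cor:restriction}. Apply Proposition \ref{prop:independence} in $C$.
\end{proof}

\section{The lattice of invariant equivalence relations}\label{sec:lattice}

The goal of this section is to prove that $\Lambda$ is distributive. The three lemmas have counterparts in \cite[\S 4]{BS}, and the proof of Lemma \ref{lem:commute} is a condensed form of the one given there.

\begin{lemma}\label{lem:cover}
If $F$ covers $E$ in $\Lambda$, there is a layer from $E$ to $F$.
\end{lemma}

\begin{proof}
Take $p$ with $d(p)=E$. By Corollary \ref{cor:full}(3), $p$ is not $F$-full, so it lies in the bottom $E'$ of some layer with top $F$. Then $E\leq E'<F$, and so $E'=E$.
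\end{proof}

\begin{lemma}\label{lem:commute}
For $E,F\in\Lambda$, we have $E\circ F=F\circ E=E\join F$.
\end{lemma}

\begin{proof}
Suppose $xEyFz$, and take $g\in G$ with $gx=z$. Then $y\,F\,gx\,E\,gy$, so $(y,gy)\in F\circ E$. By \eqref{eq:powers}, also $(y,g^2y)\in F\circ E$. Since $gx\,F\,y$ and $g^2y\,E\,g^2x$, we get $(gx,g^2x)\in F\circ E$. Applying $g^{-1}$ gives $(x,z)\in F\circ E$. By symmetry the two relations commute, and so their composite is their join.
\end{proof}

\begin{lemma}\label{lem:prime}
Suppose there is a layer from $E$ to $F$, and let $H,K\leq F$ in $\Lambda$. If $H\meet K\leq E$, then $H\leq E$ or $K\leq E$.
\end{lemma}

\begin{proof}
Use Notation \ref{not:layers}, with the given layer as $<_1$, and fix $x\in X$. If the conclusion fails, there are $y\in x/H$ and $z\in x/K$, both $<_1$-above $x$. By Proposition \ref{prop:independence}, there are $w,w'$ that lie below both $y$ and $z$ in every $<_j$ and satisfy $w<_1x<_1w'$. By Corollary \ref{cor:full}(1) and homogeneity, some $g\in G$ fixes $y,z$ and sends $w$ to $w'$. As $g$ fixes the classes $x/H$ and $x/K$, we have $gx\,E\,x$. But $x<_1w'=gw<_1gx$, a contradiction.
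\end{proof}

\begin{proposition}\label{prop:distributive}
Let $E,H,K\in\Lambda$ with $E$ meet-irreducible. If $H\meet K\leq E$, then $H\leq E$ or $K\leq E$. Consequently, $\Lambda$ is distributive.
\end{proposition}

\begin{proof}
Suppose $H,K\not\leq E$, and pick $(x,y)\in E^+\setminus E$. As $E^+\leq E\join H=E\circ H$, there is $u$ with $xEuHy$. The pair $(u,y)$ shows that $H\meet E^+\not\leq E$. Likewise $K\meet E^+\not\leq E$. By Lemmas \ref{lem:cover} and \ref{lem:prime}, $H\meet K\meet E^+\not\leq E$.

Now send each $H\in\Lambda$ to the set of meet-irreducibles that are not above it. This map is injective and takes joins to unions. We have just shown that it takes meets to intersections.
\end{proof}

\section{Classification}\label{sec:classification}

We first choose the subquotient orders that will appear in the language.

\begin{definition}
A layer is \emph{maximal} if it is not the restriction of a layer with a strictly larger top.
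\end{definition}

As $\Lambda$ is finite, every layer is the restriction of a maximal one.

\begin{lemma}\label{lem:maximal}
Let $<$ be a maximal layer with top $H$. Suppose $d(x,z)>H$, and let $Z=z/H$. Then no $G_x$-invariant set contains one $<$-interval of $Z$ and is disjoint from another.
\end{lemma}

\begin{proof}
It suffices to show that the $G_x$-orbit of $z$ meets every $<$-interval $I\subseteq Z$. Use Notation \ref{not:layers} with $F=d(x,z)$ and $X=z/F$. For each $j$, choose an interval $I_j$ of $<_j$ that contains $z$ and has $x$ as an endpoint. By Corollary \ref{cor:full}(1), the orbit contains $\bigcap_jI_j$.

If ${<_j}\cap H$ is empty, then $Z\subseteq I_j$. The nonempty restrictions ${<_j}\cap H$ are distinct up to reversal by Corollary \ref{cor:unique}. None of them is $<$ or $>$, by maximality. So Corollary \ref{cor:approx} gives a point of $Z$ in $I\cap\bigcap_jI_j$.
\end{proof}

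\begin{proposition}\label{prop:maximal}
\leavevmode
\begin{enumerate}
\item The bottoms of the maximal layers are exactly the meet-irreducibles of $\Lambda$.
\item Two maximal layers are equal if they have the same nonempty restriction to some member of $\Lambda$ below both of their tops.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Let $<$ be a maximal layer from $E$ to $H$. Then $E$ is the meet of the relations $E'\meet H$, where $E'$ runs over the meet-irreducibles above $E$. By Lemma \ref{lem:prime}, one such $E'$ satisfies $E'\meet H=E$.

Suppose $E'\not\leq H$. Take $x,z$ with $d(x,z)=E'\join H>H$. By Lemma \ref{lem:commute}, $x/E'$ meets $Z=z/H$, and the intersection is a single $E$-class $y/E$. The $G_x$-invariant set $\{u:(x,u)\in E'\circ{<}\}$ then meets $Z$ exactly in $\{u:y<u\}$, contradicting Lemma \ref{lem:maximal}. So $E'\leq H$, and $E=E'$ is meet-irreducible.

Conversely, let $E$ be meet-irreducible. By Lemma \ref{lem:cover} there is a layer from $E$ to $E^+$. It is the restriction of a maximal layer, whose bottom $E'$ satisfies $E'\meet E^+=E$. This forces $E'=E$.

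(2) Call the layers $<_1,<_2$ and their tops $F_1,F_2$, and let $H=F_1\meet F_2$. By Corollaries \ref{cor:restriction} and \ref{cor:unique}, their restrictions to $H$ are the same layer. So it suffices to show that $F_1=F_2$.

Suppose, say, that $F_1\not\leq F_2$. Take $x,z$ with $d(x,z)=F_1\join F_2>F_2$, and let $Z=z/F_2$. By Lemma \ref{lem:commute}, $Y=(x/F_1)\cap Z$ is an $H$-class. As $H$ contains a type inside $<_1$, Lemma \ref{lem:cofinal} gives $y^-,y^+\in Y$ with $y^-<_1x<_1y^+$. Consider the $G_x$-invariant set
\[
D=\{u: x<_1y<_2u\text{ for some }y\}.
\]
It contains every $u>_2y^+$. On the other hand, if $u\in D\cap Z$, then the witness $y$ lies in $Y$, where the two layers agree. So $y^-<_2y<_2u$. Thus $D$ contains no point $<_2$-below $y^-$, contradicting Lemma \ref{lem:maximal} for $<_2$.
\end{proof}

Let $\mathcal L$ contain one maximal layer from each pair of mutual reverses. Let $\Gamma^*$ be the $\Lambda$-ultrametric space $(\Gamma,d)$ expanded by $\mathcal L$, and let $\mathcal A$ be the class in Definition \ref{def:generic} given by the bottoms and tops of these layers. Every finite substructure of $\Gamma^*$ belongs to $\mathcal A$.

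\begin{lemma}\label{lem:extension}
Let $A$ be a finite substructure of $\Gamma^*$, and let $A\cup\{*\}\in\mathcal A$ be an extension by one point. Then $A\cup\{*\}$ embeds in $\Gamma^*$ over $A$.
\end{lemma}

\begin{proof}
Say that $x\in\Gamma$ is \emph{correct at} a meet-irreducible $E$ if $x$ and $*$ are related to each $a\in A$ in the same way by $E$ and by every member of $\mathcal L$ with bottom $E$. This depends only on the class $x/E$. We need a point that is correct at every meet-irreducible, since it will then also have the same distances to $A$ as $*$.

Treat the meet-irreducibles one at a time, each after all those strictly above it. Let $E$ be the next one, let $H$ be the meet of those already treated, and suppose $x$ is correct at all of those. Then so is every point of $C=x/H$. It remains to find a point of $C$ that is correct at $E$.

None of the relations already treated is below $E$, so $H\not\leq E$ by Proposition \ref{prop:distributive}. On the other hand, each $F>E$ is a meet of relations already treated. Therefore
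\begin{equation}\label{eq:above}
H\leq F\quad\text{and}\quad \bigl(xFa\iff {*}Fa\bigr)\qquad\text{for all }F>E\text{ and }a\in A.
\end{equation}

Suppose first that ${*}Ea$ for some $a\in A$. Then $xE^+a$ by \eqref{eq:above}. As $E^+\leq H\join E=H\circ E$, some $y\in C$ is $E$-related to $a$. This $y$ is correct at $E$, since both $y$ and $*$ behave like $a$ for the relations concerned.

Now suppose that $*$ is $E$-related to no point of $A$. Let $<_1,\dots,<_k$ be the members of $\mathcal L$ with bottom $E$, and let $F_j$ be the top of $<_j$. By \eqref{eq:above}, the points of $A$ that are $<_j$-comparable with $*$ are exactly those in $x/F_j$. Choose an interval $I_j\subseteq x/F_j$ of $<_j$ lying above the points of $A$ that are below $*$, and below those that are above $*$.

The restrictions of the $<_j$ to $H$ are nonempty because $H\not\leq E$. They are distinct up to reversal by Proposition \ref{prop:maximal}(2). So Corollary \ref{cor:approx} gives $y\in C\cap\bigcap_jI_j$, and each $<_j$ relates $y$ to $A$ as it relates $*$ to $A$. Finally, $k\geq1$ by Proposition \ref{prop:maximal}(1), and $I_1$ is a union of $E$-classes that misses $A$. Hence $y$ is $E$-related to no point of $A$, and it is correct at $E$.
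\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
One direction is Proposition \ref{prop:converse}. For the other, let $\Gamma$ be a homogeneous finite-dimensional permutation structure. Its lattice $\Lambda$ is distributive by Proposition \ref{prop:distributive}. By Proposition \ref{prop:maximal}(1), the bottoms of the members of $\mathcal L$ are exactly the meet-irreducibles. By Lemma \ref{lem:extension}, $\Gamma^*$ is the \fraisse\ limit of $\mathcal A$.

Next, any one-point extension $A\cup\{*\}$ of a finite subspace $A$ of $(\Gamma,d)$ can be expanded to a member of $\mathcal A$ that keeps the given orders on $A$. For an order from $E$ to $F$, let $*$ copy a point of $A$ that is $E$-related to it, if there is one, and otherwise put $*$ last in its $F$-class. So $(\Gamma,d)$ also has the one-point extension property, and it is the generic $\Lambda$-ultrametric space.

It remains to check interdefinability. The relations of $\Gamma^*$ are invariant, so they are quantifier-free definable in $\Gamma$. Conversely, by Corollary \ref{cor:full}, each type $p$ other than equality is an intersection of layers with top $d(p)$. Each of these layers is the intersection of $d(p)$ with a member of $\mathcal L$ or its reverse. So every type, and hence every basic order, is quantifier-free definable in $\Gamma^*$.
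\end{proof}

\end{document}
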